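\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, colorlinks, plainpages]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\overline{T}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Escaping Trees and Geometric Infiniteness]{Escaping Trees and Geometrically Infinite Convergence Group Actions on Compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For convergence group actions on compact metrizable spaces, geometric infiniteness is known to be detected by escaping hyperbolic elements, and by uncountability of the non-conical limit set. We strengthen both criteria and examine them on arbitrary compacta. In the metrizable case, we prove that every geometrically infinite action contains one fixed action of the free group of infinite rank. It follows that the non-conical limit set is either countable or a complete $F_{\sigma\delta}$ set. On an arbitrary compactum, we show that a net of hyperbolic elements escapes if and only if the action on the limit set is not $2$-cocompact. Finally, we show that both original criteria fail without metrizability. In particular, we construct a minimal geometrically finite action which is not $2$-cocompact, answering a question of Gerasimov and Potyagailo.
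\end{abstract}

\maketitle

\section{Introduction}

Let $G$ act as a convergence group on a compactum $M$, that is, on a compact Hausdorff space. The limit set $\Lambda G$ consists of the set $\Lambda^cG$ of conical points and the set $\Lambda^{nc}G$ of non-conical ones. The action is \textit{geometrically finite} when all points of $\Lambda^{nc}G$ are bounded parabolic, and \textit{geometrically infinite} when they are not.

This definition comes from a theorem of Beardon and Maskit \cite{BM74} on Kleinian groups. For those groups, Bonahon \cite{Bon86} and Bishop \cite{Bis96} found two criteria for geometric infiniteness:
\begin{itemize}
\item[(A)] some sequence of hyperbolic elements is escaping;
\item[(B)] $\Lambda^{nc}G$ is uncountable.
\end{itemize}
Let $\Theta^2(M)$ be the space of unordered pairs of distinct points of $M$. In boundary terms, a sequence or net $\{g_n\}$ of hyperbolic elements is \textit{escaping} if, for each compact $K\subset\Theta^2(M)$, the pair of fixed points $\{g_n^+,g_n^-\}$ eventually lies outside $GK$.

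The two criteria were extended to pinched negative curvature by Kapovich and Liu \cite{KL19}, and to proper hyperbolic spaces by C.~Yang and W.~Yang \cite{YY26}. C.~Yang \cite[Theorems~1.1 and~1.2]{Yan26} then proved them for all non-elementary convergence actions on compact metric spaces $(M,d)$. His main tool is the \textit{orbit uniform metric}
$$
d_u(\xi,\eta)=\sup_{g\in G}d(g\xi,g\eta).
$$
More recently, Ding and Zalloum \cite{DZ26} realized every convergence action on a perfect compact metrizable space as the boundary of a proper action on a hyperbolic space. As they observe, this gives another route to (B).

We address two questions which these results leave open. How much more than (A) and (B) does geometric infiniteness force? And is metrizability needed?

For the first question we introduce a model action. Let $\F$ be the free group on $s_1,s_2,\dots$, and let $\T$ be the compact space of finite and infinite reduced words. Its points are the vertices and the ends of the Cayley tree. For distinct $x,y\in\T$, let $\nu(x,y)$ be the least $n$ such that $s_n^{\pm1}$ labels an edge between $x$ and $y$. An \textit{escaping tree rooted at} $\xi$ consists of an injective homomorphism $\rho:\F\to G$ and a $\rho$-equivariant topological embedding $\varphi:\T\to\Lambda G$, with $\varphi(1)=\xi$, such that
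\begin{equation}\label{eq:tree}
d_u(\varphi(x_k),\varphi(y_k))\to0\iff\nu(x_k,y_k)\to\infty
\end{equation}
for every sequence of pairs $x_k\neq y_k$ in $\T$.

\begin{theorem}\label{thm:tree}
Let $G$ act on a compact metrizable space as a non-elementary convergence group. A limit point is the root of an escaping tree if and only if it is neither conical nor bounded parabolic. In particular, the action is geometrically infinite if and only if it contains an escaping tree.
\end{theorem}

Thus there is a single obstruction to geometric finiteness, and it accounts for both (A) and (B). Every sequence of non-trivial elements $g_n\in\rho\langle s_n,s_{n+1},\dots\rangle$ is escaping, and every word whose indices tend to infinity gives a non-conical point.

One cannot improve (B) to positive Hausdorff dimension, even for Fuchsian groups \cite{KL20}. Theorem~\ref{thm:tree} does, however, determine the exact Borel class of $\Lambda^{nc}G$. Recall that an $F_{\sigma\delta}$ set is \textit{complete} if every $F_{\sigma\delta}$ subset of $\N^\N$ is a continuous preimage of it. Such a set is never a $G_{\delta\sigma}$.

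\begin{theorem}\label{thm:borel}
Let $G$ act on a compact metrizable space as a non-elementary convergence group. If the action is geometrically infinite, then $\Lambda^{nc}G$ is a complete $F_{\sigma\delta}$ set. Moreover, the following are equivalent:
\begin{itemize}
\item[(1)] The action is geometrically finite.
\item[(2)] $\Lambda^cG$ is completely metrizable.
\item[(3)] $\Lambda^{nc}G$ is a $G_{\delta\sigma}$ set.
\item[(4)] Some Borel set meets each orbit in $\Lambda^{nc}G$ exactly once.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:type}
Assume in addition that $\Lambda^{nc}G$ is non-empty and zero-dimensional. Then it is homeomorphic to $\mathbb{Q}$ if the action is geometrically finite, and to $\mathbb{Q}^\N$ otherwise.
\end{corollary}

For example, all geometrically infinite Fuchsian groups have homeomorphic non-conical limit sets. To our knowledge, the three statements above are new even for Fuchsian and Kleinian groups.

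We turn to the second question. Gromov boundaries are metrizable, so a realization as in \cite{DZ26} is not available here. An action on $M$ is \textit{$2$-cocompact} if it is cocompact on $\Theta^2(M)$. For minimal non-elementary actions, this implies geometric finiteness \cite{Ger09}, and the converse holds on metrizable spaces \cite{Tuk98}. The next theorem therefore extends (A) to all compacta and to groups of any cardinality.

\begin{theorem}\label{thm:compacta}
Let $G$ act on a compactum as a non-elementary convergence group. The following are equivalent:
\begin{itemize}
\item[(1)] The action on $\Lambda G$ is $2$-cocompact.
\item[(2)] No net of hyperbolic elements is escaping. That is, for some compact $K\subset\Theta^2(\Lambda G)$, every hyperbolic $g\in G$ has $\{g^+,g^-\}\in GK$.
\item[(3)] For some compact $K\subset\Theta^2(\Lambda G)$, the set $GK$ meets $\Theta^2(\Lambda H)$ for every free subgroup $H$ of rank two whose non-trivial elements are all hyperbolic.
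\end{itemize}
\end{theorem}

Gerasimov and Potyagailo \cite[Introduction]{GP15} asked whether a minimal non-elementary geometrically finite action on an arbitrary compactum must be $2$-cocompact. The answer is no.

\begin{theorem}\label{thm:examples}
The group $\F$ has minimal non-elementary convergence actions on compacta $M_1$ and $M_2$ with the following properties.
\begin{itemize}
\item[(1)] Every point of $M_1$ is conical, and there is an escaping sequence of hyperbolic elements. In particular, the action is geometrically finite but not $2$-cocompact.
\item[(2)] The action on $M_2$ is geometrically infinite, its non-conical points form a single countable orbit, and no sequence of hyperbolic elements is escaping.
\end{itemize}
\end{theorem}

So (B) and both directions of (A) fail on general compacta. In Theorem~\ref{thm:compacta}, one can replace neither nets by sequences nor $2$-cocompactness by geometric finiteness. Part (1) also shows that \cite[Lemma~2.12]{Yan26} requires metrizability, which is the case in which it is used there.

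Theorem~\ref{thm:examples} needs no extra set-theoretic axioms. Under the continuum hypothesis, such examples are abundant. We call an action \textit{purely hyperbolic} if all non-trivial elements are hyperbolic.

\begin{theorem}\label{thm:CH}
Assume the continuum hypothesis. Consider a minimal, non-elementary, purely hyperbolic convergence action of $G$ on a compact metrizable space $Q$. Let $\Sigma$ be a countable invariant set of non-conical points, possibly empty. Then there are a minimal convergence action of $G$ on a compactum $M$ and an equivariant continuous map $M\to Q$ which sends the non-conical points of $M$ bijectively onto $\Sigma$.
\end{theorem}

This yields finitely generated counterexamples to (B) and to the question of \cite{GP15}; see Corollary~\ref{cor:fg}. We do not know whether finitely generated counterexamples exist without an extra axiom.

The idea of producing non-conical points by concatenating escaping loops is due to Bishop \cite{Bis96} and is developed in \cite{KL19, MY25, YY26}. To control a whole subgroup, we combine the results of \cite{Yan26} on $d_u$ with an observation of Bowditch \cite{Bow98} on annuli, which also underlies \cite{DZ26}. Theorem~\ref{thm:compacta} is reduced to the metrizable case by an argument of L\"owenheim--Skolem type. Theorem~\ref{thm:examples} uses infinite Nielsen transformations indexed by a maximal almost disjoint family, and Theorem~\ref{thm:CH} uses an equivariant form of Fedorchuk's resolutions \cite{Fed68}.

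\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains background and four elementary lemmas. Escaping trees are constructed in Section~\ref{sec:trees} and applied to the non-conical limit set in Section~\ref{sec:borel}. Sections~\ref{sec:compacta}, \ref{sec:examples} and~\ref{sec:CH} prove Theorems~\ref{thm:compacta}, \ref{thm:examples} and~\ref{thm:CH}, and can be read independently of one another.

\section{Convergence Group Actions}\label{sec:prelim}

We fix terminology and record the results that we quote. General references are \cite{Tuk94, Bow99}. Since $M$ need not be metrizable, the definitions use nets. In the metrizable case sequences suffice, and by Lemma~\ref{lem:limit}(3) they also suffice in all our examples.

\begin{definition}
A net $\{g_i\}$ in $G$ is a \textit{convergence net}, with \textit{repelling point} $a$ and \textit{attracting point} $b$, if it eventually leaves each finite set and $g_i\to b$ locally uniformly on $M\setminus\{a\}$. The action is a \textit{convergence action} if every net which eventually leaves each finite set has a convergence subnet. This is equivalent to proper discontinuity on the space $\Theta^3(M)$ of distinct triples.
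\end{definition}

The attracting points of convergence nets in a subgroup $H$ form its limit set $\Lambda H$. The action is \textit{non-elementary} if $\Lambda G$ has more than two points. In that case $\Lambda G$ is perfect, $G$ acts minimally on it, and fixed points of hyperbolic elements are dense in it. If moreover $M$ is metrizable, then $G$ is countable. Here an element is \textit{hyperbolic} if it has infinite order and two fixed points.

\begin{definition}
A point $\xi$ is \textit{conical} if it is the repelling point of a convergence net $\{g_i\}$ such that $g_i\xi$ converges to a point other than the attracting point. It is \textit{bounded parabolic} if its stabilizer has limit set $\{\xi\}$ and acts cocompactly on $\Lambda G\setminus\{\xi\}$.
\end{definition}

Fixed points of hyperbolic elements are conical. Hence, in a purely hyperbolic action, non-conical points have trivial stabilizers and are not bounded parabolic.

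\begin{lemma}[{\cite[Corollary~1.4 and Theorem~1.5]{Yan26}}]\label{lem:yang}
For a non-elementary convergence action on a compact metric space, $d_u$ is a complete $G$-invariant metric. For $\xi\in\Lambda G$, the following are equivalent: $\xi$ is conical or bounded parabolic; $\xi$ is $d_u$-isolated in $\Lambda G$; $G\xi$ is $d_u$-discrete.
\end{lemma}

\begin{lemma}[{\cite[Theorem~1C]{Tuk98}, \cite[Main Theorem]{Ger09}}]\label{lem:tukia}
A minimal non-elementary geometrically finite action on a compact metrizable space is $2$-cocompact, and has only countably many non-conical points.
\end{lemma}

We next give three simple consequences of the convergence property. Call $\{x,y\}\in\Theta^2(M)$ \textit{recurrent} if some compact subset of $\Theta^2(M)$ contains $g\{x,y\}$ for infinitely many $g$.

\begin{lemma}\label{lem:recurrent}
A pair is recurrent if and only if one of its points is conical.
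\end{lemma}

\begin{proof}
If $\{x,y\}$ is recurrent, there is a convergence net along which $g_ix$ and $g_iy$ have distinct limits. One of them, say $\lim g_ix$, is not the attracting point. Then $x$ is the repelling point and is conical. The converse is immediate from the definition.
\end{proof}

\begin{lemma}\label{lem:nonconical}
Let $M$ be metric, let $\xi$ be non-conical, and let $\varepsilon>0$. For all but finitely many $g\in G$, every $q\in M$ satisfies $d(q,g^{-1}\xi)<\varepsilon$ or $d(gq,g\xi)<\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise the exceptions contain a convergence sequence $\{g_n\}$, with repelling point $a$ and attracting point $b$. Since $\xi$ is non-conical, $g_n\xi\to b$ and $g_n^{-1}\xi\to a$. But $g_n$ eventually maps $M\setminus B(a,\varepsilon/2)$ into $B(b,\varepsilon/2)$, a contradiction.
\end{proof}

The following observation is taken from \cite{Bow98}; see also \cite[Section~3]{DZ26}.

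\begin{lemma}\label{lem:annulus}
Let $M$ be metric, let $K\subset M$ be closed, and let $\varepsilon>0$.
\begin{itemize}
\item[(1)] If $D$ is closed and disjoint from $K$, then $\min\{\diam gK,\diam gD\}\le\varepsilon$ for all but finitely many $g\in G$.
\item[(2)] Each $a\notin K$ has a closed neighborhood $D$, disjoint from $K$, for which this inequality holds for all $g\in G$.
\end{itemize}
\end{lemma}

\begin{proof}
The repelling point of a convergence sequence misses $K$ or $D$, which gives (1). For (2), start with any closed neighborhood of $a$ disjoint from $K$, and shrink it to deal with the finitely many exceptions.
\end{proof}

Finally, we consider maps between actions. If $\pi:M\to Q$ is an equivariant continuous surjection, then a convergence net on $M$ with points $a,b$ is a convergence net on $Q$ with points $\pi(a),\pi(b)$.

\begin{lemma}\label{lem:limit}
Let $M$ be the inverse limit of a directed system of minimal non-elementary convergence actions of $G$ on compact metrizable spaces $Q_i$, with equivariant continuous bonding maps.
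\begin{itemize}
\item[(1)] The action on $M$ is a minimal non-elementary convergence action.
\item[(2)] A point $x\in M$ is conical if and only if some coordinate $x_i$ is conical. In that case $x$ is the only point over $x_i$. Consequently, an element which is hyperbolic on some $Q_i$ is hyperbolic on $M$.
\item[(3)] If $M$ has only countably many non-conical points, then sequences may be used in place of nets in the two definitions above.
\end{itemize}
\end{lemma}

\begin{proof}
(1) All the maps are surjective by minimality. The tuples whose points remain distinct in $Q_i$ form a directed open cover of $\Theta^k(M)$. Hence
\begin{equation}\label{eq:project}
\text{each compact subset of $\Theta^k(M)$ projects into some $\Theta^k(Q_i)$.}
\end{equation}
For $k=3$ this gives proper discontinuity. A non-empty closed invariant set projects onto each $Q_i$, so it equals $M$.

(2) If $x$ is conical, project to a $Q_i$ in which the two limits in the definition remain distinct. Conversely, take a net showing that $x_i$ is conical. Pass to a convergence subnet on $M$ along which the images of $x$ converge. Its attracting point $b$ lies over the attracting point in $Q_i$, so the images of a point over $x_i$ cannot converge to $b$. Every such point is therefore the repelling point, and $x$ is conical.

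(3) By (2), a conical point is a $G_\delta$ in $M$, so it has a countable neighborhood base. A sequence with no conical cluster point has countable, hence metrizable, closure. So $M$ is sequentially compact. Given distinct $g_n$, pass to a subsequence along which $g_nz$ and $g_n^{-1}z$ converge for three distinct points $z$. These limits determine the attracting and repelling points of every convergence subnet, so the subsequence is itself a convergence sequence. If $x$ is conical, infinitely many elements carry $x$ into one closed set and two other given points into a disjoint closed set. Among them choose a convergence sequence along which the images of $x$ converge. It shows that $x$ is conical.
\end{proof}

\section{Escaping Trees}\label{sec:trees}

In this section and the next, the action is non-elementary and $M$ is metric. We may assume that $M=\Lambda G$.

\medskip
\paragraph{\textbf{Notation}} The \textit{letters} $s_n^{\pm1}$ have \textit{index} $n$. For $w\in\F$, we write $[w]\subset\T$ for the set of words beginning with $w$. These sets and their complements generate the topology of $\T$.

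\subsection{Points of an escaping tree}
We first read off the type of each point from its word.

\begin{proposition}\label{prop:points}
Let $(\rho,\varphi)$ be an escaping tree and let $x\in\T$. If some letter occurs infinitely often in $x$, then $\varphi(x)$ is conical. Otherwise $\varphi(x)$ is neither conical nor bounded parabolic. Every non-trivial element of $\rho(\F)$ is hyperbolic.
\end{proposition}

\begin{proof}
If $x$ is finite, then $\nu(x,xs_n)=n$. If $x$ is infinite and each letter occurs finitely often, then $\nu(x,w)\to\infty$ as $w$ runs through the prefixes of $x$. In both cases $\varphi(x)$ is not $d_u$-isolated, and Lemma~\ref{lem:yang} applies.

Suppose that $x$ has infinitely many prefixes $ws$ ending in the same letter $s$. Each such $w^{-1}$ carries $x$ into $[s]$ and $1$ into $\T\setminus[s]$. These sets are compact and disjoint, so $\{\varphi(1),\varphi(x)\}$ is recurrent. As $\varphi(1)$ is non-conical, $\varphi(x)$ is conical by Lemma~\ref{lem:recurrent}.

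Lastly, a non-trivial element of $\F$ fixes the two ends of its axis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}
By Proposition~\ref{prop:points}, a root is neither conical nor bounded parabolic. Conversely, let $\xi$ be neither conical nor bounded parabolic.

\medskip
\paragraph{\textit{Step 1: the generators}.}
By Lemma~\ref{lem:yang}, there are $g_j\in G$ such that the points $g_j\xi$ are distinct, differ from $\xi$, and satisfy
$$
d_u(g_j^{-1}\xi,\xi)=d_u(g_j\xi,\xi)\to0.
$$
Fix distinct $z_1,z_2\in M\setminus\{\xi\}$ and numbers $\varepsilon_n$ decreasing to $0$, with $\varepsilon_1<d(z_1,z_2)$. For each letter $s$, of index $n$, choose $k_s$ among the $g_j$ so that $d_u(k_s\xi,\xi)\le\varepsilon_n/3$ and $k_s\xi\notin\{z_1,z_2\}$. Make different choices for different letters.

The points $k_s\xi$ accumulate only at $\xi$. So they have pairwise disjoint open neighborhoods $U_s$ which miss $\xi,z_1,z_2$. Lemma~\ref{lem:annulus}(2) gives a closed neighborhood $D_s\subset U_s$ of $k_s\xi$ with
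\begin{equation}\label{eq:small}
\min\{\diam g(M\setminus U_s),\ \diam gD_s\}\le\varepsilon_n\qquad\text{for all }g\in G.
\end{equation}

For $s=s_n$, the set $W=k_s^{-1}D_s\cap k_{s^{-1}}^{-1}D_{s^{-1}}$ is a neighborhood of $\xi$. By Lemma~\ref{lem:nonconical}, we can choose $j$ with $g_j(M\setminus W)\subset W$ and $d_u(g_j\xi,\xi)\le\varepsilon_n/3$. Put $\rho(s_n)=k_sg_jk_{s^{-1}}^{-1}$, and let $\F$ act on $M$ through $\rho$. Since $d_u$ is invariant, every letter $s$ of index $n$ satisfies
\begin{equation}\label{eq:pingpong}
s(M\setminus D_{s^{-1}})\subset D_s\qquad\text{and}\qquad d_u(s\xi,\xi)\le\varepsilon_n.
\end{equation}

\paragraph{\textit{Step 2: the embedding}.}
For a reduced word $w=us$ with last letter $s$, put $D_w=uD_s$. By \eqref{eq:pingpong}, the set $D_w$ contains $w\xi,wz_1,wz_2$, and it decreases when $w$ is extended. In particular $w\xi\neq\xi$, so $\rho$ is injective.

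We claim that, for $0<\varepsilon<\varepsilon_1$, only finitely many $D_w$ have diameter greater than $\varepsilon$. The word $u^{-1}$ does not begin with $s$, so $u^{-1}z_1$ and $u^{-1}z_2$ lie outside $U_s$. Hence $\diam u(M\setminus U_s)>\varepsilon_1$. If $\diam D_w>\varepsilon$, then \eqref{eq:small} leaves finitely many choices for $s$. For each of them, Lemma~\ref{lem:annulus}(1) leaves finitely many choices for $u$. This proves the claim.

Define $\varphi(w)=w\xi$ for $w\in\F$. For an infinite word $x$, let $\varphi(x)$ be the limit of $w\xi$ along the prefixes $w$ of $x$, which exists by the claim. Then $\varphi$ is equivariant and $\varphi([w])\subset D_w$. The claim gives continuity at infinite words. It also shows that $D_s$ converges to $\xi$ as the index of $s$ grows. This gives continuity at $1$, and hence at every finite word. Note also that
\begin{equation}\label{eq:sides}
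\varphi([s])\subset D_s\qquad\text{and}\qquad\varphi(\T\setminus[s])\subset M\setminus U_s.
\end{equation}

Let $x\neq y$ and $n=\nu(x,y)$. Some element of $\F$ carries exactly one of $x,y$ into $[s_n]$. By \eqref{eq:sides},
$$
d_u(\varphi(x),\varphi(y))\ge d(D_{s_n},M\setminus U_{s_n})>0.
$$
So $\varphi$ is injective, hence an embedding, and the forward implication in \eqref{eq:tree} holds.

\medskip
\paragraph{\textit{Step 3: the upper bound}.}
We show that $d_u(\varphi(x),\varphi(y))\le4\varepsilon_n$, where again $n=\nu(x,y)$. The point is that the bound does not depend on the number of edges between $x$ and $y$.

Fix $g\in G$. Suppose first that $x,y$ are finite, and let $v_0,\dots,v_m$ be the vertices of the geodesic from $x$ to $y$. Put $p_i=g\varphi(v_i)$. By \eqref{eq:pingpong}, $d(p_{i-1},p_i)\le\varepsilon_n$. By \eqref{eq:small} and \eqref{eq:sides}, for each $1\le i\le m$ one of the sets
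$$
\{p_0,\dots,p_{i-1}\},\qquad\{p_i,\dots,p_m\}
$$
has diameter at most $\varepsilon_n$. Take the largest $i\le m$ for which the first one does. If $i=m$, then $d(p_0,p_m)\le2\varepsilon_n$. Otherwise $\{p_{i+1},\dots,p_m\}$ has diameter at most $\varepsilon_n$, and
$$
d(p_0,p_m)\le d(p_0,p_{i-1})+d(p_{i-1},p_{i+1})+d(p_{i+1},p_m)\le4\varepsilon_n.
$$
For infinite words, pass to the limit along the geodesic with $g$ fixed. Taking the supremum over $g$ completes the proof of \eqref{eq:tree}. \qed

\section{The Non-Conical Limit Set}\label{sec:borel}

We now deduce Theorem~\ref{thm:borel} and Corollary~\ref{cor:type}. The upper bound on the Borel class is elementary, and is known for conical limit sets in real hyperbolic space; see \cite{CS07}.

\begin{lemma}\label{lem:upper}
The set $\Lambda^cG$ is a $G_{\delta\sigma}$, and it contains a dense $G_\delta$ subset of $\Lambda G$.
\end{lemma}

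\begin{proof}
Fix distinct points $z_1,z_2,z_3$. Let $X_m$ be the set of $x$ such that, for infinitely many $g\in G$, we have $d(gx,gz_i)>1/m$ for at least two values of $i$. This is a $G_\delta$ set. If $x\in X_m$, take a convergence sequence among these $g$ with the same two values of $i$. One of the two points $z_i$ is not repelling, so $gx$ stays away from the attracting point. Hence $x$ is conical.

Conversely, suppose that $g_nx\to c$ and $g_nz\to b\neq c$ for all $z\neq x$. The sequences $\{g_nh^{-1}\}$ show that $X_m$ contains every point $hx$ once $1/m<d(b,c)$. Thus $\Lambda^cG=\bigcup_mX_m$, and some $X_m$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
If the action is geometrically finite, then $\Lambda^{nc}G$ is countable, which gives (2) and (4). Condition (2) says that $\Lambda^{nc}G$ is an $F_\sigma$, so it implies (3).

Suppose that the action is geometrically infinite, and take an escaping tree $(\rho,\varphi)$. Consider the continuous map
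$$
\N^\N\to M,\qquad(n_k)\mapsto\varphi(s_{n_1}s_{n_2}\cdots).
$$
By Proposition~\ref{prop:points}, the preimage of $\Lambda^{nc}G$ is $\{(n_k):n_k\to\infty\}$. This is a complete $F_{\sigma\delta}$ set \cite[Section~23.A]{Kec95}. By Lemma~\ref{lem:upper}, so is $\Lambda^{nc}G$, and (3) fails.

If (4) held, then sending each point to the representative of its orbit would give a Borel map $\sigma:\Lambda^{nc}G\to M$, because $G$ is countable. The map
$$
\{0,1\}^\N\to M,\qquad\omega\mapsto\sigma\bigl(\varphi(s_{2+\omega_1}s_{4+\omega_2}s_{6+\omega_3}\cdots)\bigr)
$$
would be Borel, with countable fibers, and unchanged when finitely many coordinates are altered. By Kolmogorov's zero-one law it would be almost surely constant for the coin-tossing measure. This is impossible, so (4) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:type}]
The set $\Lambda^{nc}G$ is dense in the perfect set $\Lambda G$. If it is countable, it is homeomorphic to $\mathbb{Q}$ by Sierpi\'nski's theorem.

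For the other case we use a theorem of van Engelen \cite{vE85}: a non-empty zero-dimensional separable metrizable space is homeomorphic to $\mathbb{Q}^\N$ if it is an absolute $F_{\sigma\delta}$, is meager in itself, and has no non-empty open subset which is an absolute $G_{\delta\sigma}$. The first two conditions follow from Lemma~\ref{lem:upper} and density. For the third, let $U\subset\Lambda G$ be open and non-empty. Finitely many translates of $U$ cover $\Lambda G$. If $U\cap\Lambda^{nc}G$ were a $G_{\delta\sigma}$, then so would be $\Lambda^{nc}G$, contrary to Theorem~\ref{thm:borel}.
\end{proof}

For a Fuchsian group, Lemma~\ref{lem:upper} shows that $\Lambda^{nc}G$ contains no arc of the circle, so it is zero-dimensional when non-empty.

\section{Escaping Hyperbolic Elements on Arbitrary Compacta}\label{sec:compacta}

We prove Theorem~\ref{thm:compacta} by passing to a countable subgroup acting on a metrizable quotient. They are chosen so that subgroups which escape in the quotient also escape for the whole group. Again we assume that $M=\Lambda G$.

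For a finite set $\Phi$ of continuous functions $M\to[0,1]$ and $m\in\N$, put
$$
d_\Phi(x,y)=\max_{f\in\Phi}|f(x)-f(y)|,\qquad K(\Phi,m)=\{\{x,y\}:d_\Phi(x,y)\ge1/m\}.
$$
The sets $K(\Phi,m)$ are compact, and every compact subset of $\Theta^2(M)$ lies in one of them.

\begin{lemma}\label{lem:reflect}
Suppose that the action is not $2$-cocompact, and let $K=K(\Phi_0,m_0)$. There are a countable subgroup $G'\le G$ and a countable $G'$-invariant set $\Psi\supset\Phi_0$ of continuous functions $M\to[0,1]$ with the following properties, for all finite $\Phi\subset\Psi$ and all $m$.
\begin{itemize}
\item[(a)] Some pair outside $GK(\Phi,m)$ is separated by a function in $\Psi$.
\item[(b)] Every point of $M$ is within $d_\Phi$-distance $1/m$ of $\Lambda G'$.
\item[(c)] If $H\le G'$ is finitely generated and $\Theta^2(\Lambda H)$ meets $GK$, then it meets $G'K$.
\end{itemize}
\end{lemma}

\begin{proof}
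A countable subgroup and a countable set of functions give rise to countably many instances of these conditions. An instance of (a) is met by adding one function, since $GK(\Phi,m)\ne\Theta^2(M)$. An instance of (b) is met by adding finitely many hyperbolic elements, and an instance of (c) by adding one element. Start from the trivial group and $\Phi_0$, and make all these additions. Then generate a subgroup and add all translates of the functions under it. Repeat countably many times and take the union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compacta}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Suppose that (1) fails, and let $K$ be compact. Enlarging it, we may assume that $K=K(\Phi_0,m_0)$ and that $\Phi_0$ separates three points of $M$. Take $G'$ and $\Psi$ from Lemma~\ref{lem:reflect}, and let $\pi:M\to Q$ be the evaluation map onto its image in $[0,1]^\Psi$. Give $Q$ a compatible metric $d\ge d_{\Phi_0}$.

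The group $G'$ acts on $Q$. Convergence nets project to convergence nets, and $Q$ has at least three points. So this is a convergence action, and each $H\le G'$ has limit set $\pi(\Lambda H)$ in $Q$. By (b), $\pi(\Lambda G')=Q$, so the action is non-elementary and minimal. By (a), it is not $2$-cocompact. By Lemma~\ref{lem:tukia} and Theorem~\ref{thm:tree}, it contains an escaping tree $(\rho,\varphi)$.

Let $H=\rho\langle s_n,s_{n+1}\rangle$. Then $\pi(\Lambda H)$ lies in the image under $\varphi$ of the words in $s_n^{\pm1},s_{n+1}^{\pm1}$. For large $n$, \eqref{eq:tree} gives $d_{\Phi_0}(gx,gy)<1/m_0$ for all $x,y\in\Lambda H$ and all $g\in G'$. By (c), $\Theta^2(\Lambda H)$ misses $GK$. A non-trivial element of $H$ generates a group with two limit points in $Q$, hence with two in $M$, so it is hyperbolic on $M$. Thus (3) fails.
\end{proof}

\section{Actions on Non-Metrizable Compacta}\label{sec:examples}

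In this section we prove Theorem~\ref{thm:examples}. The spaces will be inverse limits of boundaries of trees. By Lemma~\ref{lem:limit}, a point of the limit is conical as soon as it is conical in one tree. We build so many trees that almost no point avoids this.

\subsection{Changes of basis}
Let $\Gamma$ be a connected locally finite graph with a set $E$ of oriented edges, such that $G=\pi_1(\Gamma,o)$ is non-abelian. Let $\Pi$ be its fundamental groupoid, whose elements are the reduced edge paths. By a \textit{basis} we mean a free generating set $B$ of $\Pi$ such that each vertex is an endpoint of only finitely many members of $B$. For example, $E$ is a basis.

Let $V\subset\Pi$ be the set of paths starting at $o$. Joining $v$ to $vb$ for $b\in B$ gives a locally finite tree $T_B$ with vertex set $V$, on which $G$ acts freely. Its ends are the infinite reduced $B$-words starting at $o$. The action on the limit set $\Lambda_B\subset\partial T_B$ is a minimal non-elementary convergence action, and it is purely hyperbolic. A point of $\Lambda_B$ is conical exactly when its ray returns infinitely often to a compact part of $T_B/G$, that is, when some letter occurs infinitely often in its word.

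Write $B'\succeq B$ if each member of $B$ occurs in the reduced $B$-words of only finitely many members of $B'$. This relation is transitive, and it holds whenever $B$ and $B'$ differ in finitely many elements.

\begin{lemma}\label{lem:map}
If $B'\succeq B$, then the identity of $V$ extends continuously to the end compactifications. It thus induces an equivariant continuous map $\Lambda_{B'}\to\Lambda_B$.
\end{lemma}

\begin{proof}
An edge of $T_B$ separates the endpoints of only finitely many edges of $T_{B'}$. So each end of $T_{B'}$ has a neighborhood whose vertices all lie on one side of that edge. Hence vertices converging to an end of $T_{B'}$ converge to an end of $T_B$, and the resulting extension is continuous.
\end{proof}

\begin{lemma}\label{lem:move}
Let $c_1,c_2,\dots$ be distinct members of a basis $B$. For each $k$, let $m_k$ be a non-empty word in the other members of $B$, leading from the initial vertex of $c_k$ to that of $c_{k+1}$. Assume that $m_1m_2\cdots$ is reduced and contains each letter finitely often. Put
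$$
c_k'=c_k^{-1}m_kc_{k+1},\qquad B'=(B\setminus\{c_2,c_3,\dots\})\cup\{c_1',c_2',\dots\}.
$$
Then $B'$ is a basis and $B'\succeq B$. A reduced $B'$-word without $c_1^{\pm1}$ is turned into a reduced $B$-word by the replacement
\begin{equation}\label{eq:replace}
(c_k'c_{k+1}'\cdots c_l')^{\pm1}\longmapsto(c_k^{-1}m_km_{k+1}\cdots m_lc_{l+1})^{\pm1}
\end{equation}
of each maximal subword of the form on the left.
\end{lemma}

\begin{proof}
The substitution defining the $c_k'$ has the inverse
$$
c_{k+1}=m_k^{-1}\cdots m_1^{-1}c_1c_1'\cdots c_k',
$$
so $B'$ generates $\Pi$ freely. The endpoints of $c_k'$ are the terminal vertices of $c_k$ and $c_{k+1}$, so $B'$ is a basis. Each member of $B$ occurs in finitely many $c_k'$, so $B'\succeq B$. After substituting in a reduced word without $c_1^{\pm1}$, cancellation occurs only in the middle of the subwords $(c_k'c_{k+1}')^{\pm1}$. It stops after one step, because $m_km_{k+1}$ is reduced.
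\end{proof}

\subsection{The construction}
Let $\Gamma$ have vertices $1,2,\dots$, with $o=1$. For each $n\ge1$, each $\sigma\in\{0,1\}^n$ and each $0\le j\le n$, attach an edge $e_{\sigma,j}$ from $n$ to $n+1$ and a loop $\ell_{\sigma,j}$ at $n$. Call all these edges \textit{marked}. For each $n$, attach also one unmarked edge $r_n$. To construct $M_1$, let $r_n$ be a loop at $n$. To construct $M_2$, let it lead from $n$ to $n+1$. In both cases $G\cong\F$.

For $\alpha\in\{0,1\}^\N$ and $j\ge0$, put
$$
L_\alpha^j=\{e_{\alpha|n,j},\ \ell_{\alpha|n,j}:n\ge\max\{j,1\}\}.
$$
These sets are \textit{almost disjoint}, meaning that any two have finite intersection. By Zorn's lemma they belong to a maximal almost disjoint family of infinite sets of marked edges. There are at most $2^{\aleph_0}$ additional members, so we may assign them to distinct sequences $\alpha$. Let $C_\alpha^0$ be the union of $L_\alpha^0$ and the member assigned to $\alpha$, if there is one. Then:
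\begin{itemize}
\item[($*$)] The sets $C_\alpha^0$ and $L_\alpha^j$, $j\ge1$, are almost disjoint, and every infinite set of marked edges has infinite intersection with one of them.
\end{itemize}

We define infinite sets $C_\alpha^j\subset\Pi$ by induction on $j$. Each will have only finitely many members at each vertex. List the members of $C_\alpha^{j-1}$ with initial vertex at least $j$ as $c_1,c_2,\dots$, so that their initial vertices satisfy $n_1\le n_2\le\cdots$. Let $m_k$ be the path in $L_\alpha^j$ which goes \emph{twice} around the loop at $n_k$, in the positive direction, and then straight to $n_{k+1}$. Put
$$
D_\alpha^j=\{c_k^{-1}m_kc_{k+1}:k\ge1\},\qquad C_\alpha^j=D_\alpha^j\cup L_\alpha^j.
$$
The members of $C_\alpha^j$ are words in the set of marked edges
$$
Y_\alpha^j=C_\alpha^0\cup L_\alpha^1\cup\dots\cup L_\alpha^j.
$$

Let $I$ be the directed set of finitely supported functions $\lambda:\{0,1\}^\N\to\{0,1,2,\dots\}$, ordered pointwise.

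\begin{lemma}\label{lem:bases}
For each $\lambda\in I$ there is a basis $B_\lambda$ which, up to finitely many elements, is the disjoint union of the sets $C_\alpha^{\lambda(\alpha)}$ with $\lambda(\alpha)>0$ and the set
$$
E\setminus\bigcup_{\lambda(\alpha)>0}Y_\alpha^{\lambda(\alpha)}.
$$
If $\mu\ge\lambda$, then $B_\mu\succeq B_\lambda$.
\end{lemma}

\begin{proof}
Take $B_0=E$. Suppose that $B_\lambda$ exists and that $\mu$ is obtained by raising $\lambda(\alpha)$ from $j-1$ to $j$. By ($*$) and the description of $B_\lambda$, the sets $C_\alpha^{j-1}$ and $L_\alpha^j$ are disjoint subsets of $B_\lambda$, up to finitely many elements. So Lemma~\ref{lem:move} applies to the $c_k$ and $m_k$ above, once finitely many initial terms are dropped. Up to finitely many elements it replaces $C_\alpha^{j-1}$ by $D_\alpha^j$, which gives a basis $B_\mu\succeq B_\lambda$ as required. Any two choices of $B_\mu$ differ in finitely many elements, so the last assertion follows by transitivity.
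\end{proof}

The maps of Lemma~\ref{lem:map} are compatible, since they all extend the identity of $V$. We define
$$
M=\varprojlim_{\lambda\in I}\Lambda_{B_\lambda}.
$$
By Lemma~\ref{lem:limit}, the action on $M$ is a minimal, non-elementary, purely hyperbolic convergence action. Its key property is the following.

\begin{proposition}\label{prop:marked}
\leavevmode
\begin{itemize}
\item[(1)] If $x\in M$ is non-conical, then the $E$-word of its coordinate $x_0\in\Lambda_E$ has a tail without marked edges.
\item[(2)] If $\{g_n\}$ is an escaping sequence for the action on $M$, then the cyclically reduced $E$-word of $g_n$ has no marked edges for large $n$.
\end{itemize}
\end{proposition}

\begin{proof}
We treat both parts at once. In (1), let $w_\lambda$ be the $B_\lambda$-word of $x_\lambda$. In (2), let $w_\lambda$ be the sequence of the cyclically reduced $B_\lambda$-words of the $g_n$, each read cyclically. A \textit{finite part} of $w_\lambda$ means a finite prefix in (1), and finitely many terms in (2).

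Each letter occurs only finitely often in $w_\lambda$. In (1), this follows from Lemma~\ref{lem:limit}(2). In (2), it holds because the pairs in $M$ whose projections are separated by a given edge of $T_{B_\lambda}$ form a compact subset of $\Theta^2(M)$. Thus finitely many exceptional letters affect only a finite part of $w_\lambda$.

Write $w_{\alpha,j}$ for $w_\lambda$ when $\lambda$ equals $j$ at $\alpha$ and vanishes elsewhere, so that $w_{\alpha,0}=w_0$. By Lemma~\ref{lem:move}:
\begin{itemize}
\item[($**$)] Up to finite parts, $w_{\alpha,j-1}$ is obtained from $w_{\alpha,j}$ by applying \eqref{eq:replace} to the letters from $D_\alpha^j$. Its letters from $C_\alpha^{j-1}$ all arise in this way.
\end{itemize}

Suppose that $w_0$ contains infinitely many marked edges. By ($*$), there are $\alpha$ and $j_0\ge1$ such that it contains infinitely many edges of $Y_\alpha^{j_0}$. For each $j\ge j_0$, the word $w_{\alpha,j}$ then contains infinitely many letters from $C_\alpha^j$. Indeed, otherwise it would consist, up to a finite part, of edges outside $Y_\alpha^j$, and so would $w_0$. By ($**$), it follows that $w_{\alpha,j}$ contains infinitely many letters from $D_\alpha^j$ for each $j>j_0$.

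Fix $j>j_0$. By \eqref{eq:replace} and the choice of the $m_k$, the word $w_{\alpha,j-1}$ contains $\ell^{\pm2}$ for infinitely many loops $\ell\in L_\alpha^j$. Only finitely many of these loops lie in $D_\alpha^1\cup\dots\cup D_\alpha^{j-1}$, by Lemma~\ref{lem:bases}. So all but finitely many of these squares survive the remaining replacements. We may therefore choose a loop $\ell_j\in L_\alpha^j$ such that $\ell_j^{\pm2}$ occurs in $w_0$.

The loop $\ell_j$ has second index $j$. Hence the set $\{\ell_j:j>j_0\}$ is infinite and meets each $L_\beta^i$ at most once. By ($*$), it has infinite intersection with some $C_\beta^0$.

Now apply ($**$) to $w_{\beta,1}$. Outside a finite part of $w_0$, each letter $c\in C_\beta^0$ is preceded by a letter from $L_\beta^1$ or its inverse, and each $c^{-1}$ is followed by one. Since $C_\beta^0\cap L_\beta^1$ is finite, $w_0$ contains $c^{\pm2}$ for only finitely many $c\in C_\beta^0$. This is a contradiction. So $w_0$ contains finitely many marked edges, each finitely often.
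\end{proof}

\subsection{Proof of Theorem~\ref{thm:examples}}
We consider the two choices of unmarked edges in turn.

\medskip
\paragraph{\textit{The space $M_1$}.}
Here the $r_n$ are loops at distinct vertices. An infinite reduced word without marked edges is $r_n^{\pm\infty}$ for some $n$, and a word with such a tail is conical. By Proposition~\ref{prop:marked}(1) and Lemma~\ref{lem:limit}(2), every point of $M_1$ is conical.

Let $g_n\in G$ be freely homotopic to $r_n$, and let $K\subset\Theta^2(M_1)$ be compact. By \eqref{eq:project}, $K$ projects to a compact subset of some $\Theta^2(\Lambda_{B_\lambda})$. Each pair in this subset is separated by one of finitely many edges of $T_{B_\lambda}$. For large $n$ we have $r_n\in B_\lambda$, and every edge of the axis of $g_n$ in $T_{B_\lambda}$ is labeled $r_n$. Hence $\{g_n^+,g_n^-\}\notin GK$ for large $n$, and $\{g_n\}$ is escaping.

\medskip
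\paragraph{\textit{The space $M_2$}.}
Here the unmarked edges form a ray, which contains no non-trivial reduced loop. By Proposition~\ref{prop:marked}, no sequence is escaping, and each non-conical point lies over the orbit of the end $r=r_1r_2\cdots$. This end belongs to $\Lambda_E$, because every vertex of $\Gamma$ carries a loop.

Fix $\lambda$. For large $n$, the edge $r_n$ belongs to $B_\lambda$ and occurs in the $E$-word of no other member of $B_\lambda$. So the edge from $r_1\cdots r_{n-1}$ to $r_1\cdots r_n$ divides $V$ in the same way in $T_{B_\lambda}$ as in $T_E$. Consequently exactly one end of $T_{B_\lambda}$ lies over $r$. It has tail $r_nr_{n+1}\cdots$ and is non-conical. By Lemma~\ref{lem:limit}(2), the unique point of $M_2$ over $r$ is non-conical. The non-conical points therefore form exactly one orbit. They are not parabolic, since the action is purely hyperbolic, so the action is geometrically infinite. \qed

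\section{Finitely Generated Examples}\label{sec:CH}

We finally prove Theorem~\ref{thm:CH}. The main step makes a given non-conical point conical by blowing up a different orbit. Throughout, $G$ has a minimal, non-elementary, purely hyperbolic convergence action on a compact metric space $Q$.

\subsection{Making one point conical}
A family of sets is \textit{null} if, for each $\varepsilon>0$, only finitely many of its members have diameter greater than $\varepsilon$.

\begin{lemma}\label{lem:slow}
Given $x\in Q$ and a null family of compact subsets of $Q\setminus\{x\}$, there is a continuous function $r:Q\to[0,\infty]$, with $r^{-1}(\infty)=\{x\}$, whose oscillation on each member of the family is at most $1$.
\end{lemma}

\begin{proof}
Start with $t_0>\diam Q$. Given $t_i$, choose $0<t_{i+1}\le t_i/2$ smaller than the distance from $x$ to each of the finitely many members of diameter at least $t_i/2$. Then no member meets both $\{q:d(q,x)\ge t_i\}$ and $\{q:d(q,x)\le t_{i+1}\}$. Let $r(q)$ be a continuous decreasing function of $d(q,x)$ which takes the value $i/2$ at $t_i$.
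\end{proof}

\begin{proposition}\label{prop:step}
Let $x\in Q$ be non-conical, and let $p\notin Gx$ lie in the $d_u$-closure of $Gx$. Let $\Sigma$ be a countable invariant set of non-conical points, disjoint from $Gx\cup Gp$. Then there are a minimal convergence action on a compact metrizable space $Q'$ and an equivariant continuous surjection $\pi:Q'\to Q$, one-to-one over $Q\setminus Gp$, such that the point over $x$ is conical and the points over $\Sigma$ are not.
\end{proposition}

\begin{proof}
\textit{Step 1: auxiliary functions.}
By Lemma~\ref{lem:yang}, $p$ is non-conical. Choose distinct points $y_k=w_kx$ with $d_u(y_k,p)\to0$, and put $P=\{p,y_1,y_2,\dots\}$. We use three null families of compact subsets of $Q\setminus\{x\}$.

The first consists of the sets $gP\setminus\{x\}$. They are compact because $gp\ne x$. The family is null because $d_u(y_k,p)\to0$, and because no pair $\{y_k,p\}$ is recurrent.

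For the second, Lemma~\ref{lem:nonconical} gives numbers $\varepsilon_g>0$, tending to $0$ as $g$ leaves finite sets, such that
$$
Q=\overline B(g^{-1}x,\varepsilon_g)\cup g^{-1}\overline B(gx,\varepsilon_g).
$$
Let $g\neq1$, so that $g^{-1}x\neq x$. Remove a small open neighborhood of $x$ from the first set, and one of $g^{-1}x$ from the second. The two sets still cover $Q$. We obtain compact sets $K_g\ni g^{-1}x$ and $K_g'\ni gx$, both missing $x$ and of diameter at most $2\varepsilon_g$, with $Q=K_g\cup g^{-1}K_g'$. These form the second family.

For the third, enumerate the pairs of distinct points of $\Sigma$, and take those translates of the $i$-th pair which have diameter at most $1/i$. By Lemma~\ref{lem:recurrent}, this family is null and contains all but finitely many translates of each pair.

Apply Lemma~\ref{lem:slow} to the union of the three families. For $y=gx$, put $r_y=r\circ g^{-1}$, so that $r_{hy}(hq)=r_y(q)$. These functions have the following properties.
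\begin{itemize}
\item[(R1)] Each $r_y$ has oscillation at most $1$ on each set $gP\setminus\{y\}$.
\item[(R2)] For distinct $y,z\in Gx$ and any $q\in Q$, we have $|r_y(q)-r_y(z)|\le1$ or $|r_z(q)-r_z(y)|\le1$.
\item[(R3)] For each $\delta>0$, the oscillation of $r_z$ on $Q\setminus B(z,\delta)$ is bounded independently of $z\in Gx$.
\end{itemize}
Property (R1) is immediate. Property (R2) is an inequality of Behrstock type, as in \cite{BBF15}. To check it, take $y=x$ and $z=g^{-1}x$, and use $Q=K_g\cup g^{-1}K_g'$. For (R3), let $z=g^{-1}x$. If $g\ne1$ and $2\varepsilon_g<\delta$, then $Q\setminus B(z,\delta)\subset g^{-1}K_g'$, so the oscillation is at most $1$. Each of the finitely many other $r_z$ is bounded on $Q\setminus B(z,\delta)$.

\medskip
\textit{Step 2: the space $Q'$.}
The numbers $a_k=r_{y_k}(p)=r(w_k^{-1}p)$ tend to infinity, since $d(w_k^{-1}p,x)\le d_u(p,y_k)$. Passing to a subsequence, assume that $a_{k+1}\ge a_k+3k$. Let $\theta_k$ equal $0$ on $[0,a_k+2k]$, equal $1$ on $[a_k+3k,\infty]$, and be linear in between. Put
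$$
f_k=\theta_k\circ r_{y_k},\qquad f=\sup_kf_k.
$$
Each $f_k$ is continuous and vanishes near $p$. For $k\ge2$ we have $r_{y_k}(y_1)\le a_k+1$ by (R1). So (R3) shows that the supports of the $f_k$ converge to $p$. Hence $f$ is continuous on $Q\setminus\{p\}$.

Embed $Q\setminus Gp$ in $Q\times[0,1]^G$ by $q\mapsto(q,(f(gq))_{g\in G})$. Let $Q'$ be the closure of the image, and let $\pi$ be the first projection. The action extends to $Q'$. Over a point $q$, the coordinate indexed by $g$ equals $f(gq)$ unless $gq=p$. Thus $\pi$ is one-to-one over $Q\setminus Gp$. Since $p$ has trivial stabilizer, the points over $p$ are distinguished by the coordinate indexed by $1$, which we again call $f$. A non-empty closed invariant subset of $Q'$ maps onto $Q$, so it contains the dense set $Q\setminus Gp$. The action is therefore minimal.

\medskip
\textit{Step 3: the convergence property.}
Let $\{g_n\}$ be a convergence sequence on $Q$, with repelling point $a$ and attracting point $b$. Multiplying on both sides by fixed elements, we may assume that each of $a,b$ equals $p$ or lies outside $Gp$. We may also assume that $g_n\ne1$. Fix $p'\in\pi^{-1}(p)$, and pass to a subsequence so that $g_n^{-1}p'\to a'$ and $g_np'\to b'$. As $p$ is non-conical, $\pi(a')=a$ and $\pi(b')=b$.

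We claim that $g_n\to b'$ locally uniformly on $Q'\setminus\{a'\}$. If not, then along a subsequence there are $q_n\in Q\setminus Gp$ with $q_n\to u\neq a'$ and $g_nq_n\to v\neq b'$ in $Q'$. Either $\pi(u)=a$ or $\pi(v)=b$. The two cases are exchanged by inverting $g_n$, so assume that $\pi(u)=a$. Then $a=p$ and $f(u)\neq f(a')$. So for some $\varepsilon>0$ and all large $n$ there is $k=k_n$ with
\begin{equation}\label{eq:first}
|f_k(q_n)-f_k(g_n^{-1}p)|>\varepsilon.
\end{equation}
Both arguments tend to $p$ in $Q$, so $k_n\to\infty$. Put $z=z_n=g_ny_k$ and $q=g_nq_n$. Then \eqref{eq:first} gives
\begin{equation}\label{eq:firstr}
|r_z(q)-r_z(p)|>\varepsilon k.
\end{equation}
Since $\diam g_nP\to0$, we have $z_n\to b$. Choose $i\in\{1,2\}$ with $y_i\neq b$. By (R1) and \eqref{eq:firstr}, $|r_z(q)-r_z(y_i)|\to\infty$. By (R3), $d(g_nq_n,z_n)\to0$, and so $\pi(v)=b$.

It follows that $b=p$ and $f(v)\neq f(b')$. As before, after decreasing $\varepsilon$ we find $l=l_n\to\infty$ with
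\begin{equation}\label{eq:second}
|f_l(q)-f_l(g_np)|>\varepsilon.
\end{equation}
Put $y=y_l$, and take $n$ large. If $y\neq z$, then (R1), \eqref{eq:firstr} and \eqref{eq:second} give
$$
|r_z(q)-r_z(y)|>\varepsilon k-1,\qquad|r_y(q)-r_y(z)|>\varepsilon l-1,
$$
contrary to (R2). If $y=z$, then $k\neq l$, because $y_k$ has trivial stabilizer. In this case $r_y(p)=a_l$ and $r_y(g_np)=a_k$. With $t=r_y(q)$, the inequalities \eqref{eq:first} and \eqref{eq:second} give
$$
\theta_k(t)\neq\theta_k(a_l),\qquad\theta_l(t)\neq\theta_l(a_k).
$$
By symmetry, assume that $k<l$. Then $\theta_k(a_l)=1$ and $\theta_l(a_k)=0$, so $t<a_k+3k\le a_l<t$. This contradiction proves the claim.

\medskip
\textit{Step 4: the points over $x$ and $\Sigma$.}
Let $q\in Q\setminus Gp$ with $q\neq x$, and take $k$ so large that $a_k>r(q)+2$. Then $r_{y_k}(w_kq)=r(q)$, so $f_k(w_kq)=0$. For $l\neq k$, we have $r_{y_k}(y_l)\ge a_k-1$ by (R1). Hence (R2) and (R1) give $r_{y_l}(w_kq)\le a_l+2$, and $f_l(w_kq)=0$. Thus $f(w_kq)=0$. So $f$ vanishes at the attracting point of any convergence subsequence of $\{w_k\}$ on $Q'$. Since $f(w_kx)=1$, the point over $x$ is conical.

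Let $\xi,\eta\in\Sigma$ be distinct. By the choice of the third family, $C=\sup_{h\in G}|r(h\xi)-r(h\eta)|$ is finite. So $|f_k(g\xi)-f_k(g\eta)|\le C/k$ for all $g$. For fixed $k$, this difference tends to $0$ as $g$ leaves finite sets, because $d(g\xi,g\eta)\to0$. Hence $|f(g\xi)-f(g\eta)|\to0$, and the same holds for every coordinate of $Q'$. The pair $\{\xi,\eta\}$ is therefore not recurrent in $Q'$, and $\xi$ is non-conical there by Lemma~\ref{lem:recurrent}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CH}}
We build an inverse system $(Q_\alpha)_{\alpha<\omega_1}$ of minimal convergence actions on compact metrizable spaces, with $Q_0=Q$ and projections $\pi_\alpha:Q_\alpha\to Q$. All these actions are purely hyperbolic by Lemma~\ref{lem:limit}(2). We also build increasing countable invariant sets $Z_\alpha\subset Q\setminus\Sigma$, with $Z_0=\varnothing$. We require:
\begin{itemize}
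\item[(i)] For $\beta<\alpha$, the map $Q_\alpha\to Q_\beta$ is one-to-one over each point outside $\pi_\beta^{-1}(Z_\alpha\setminus Z_\beta)$.
\item[(ii)] The points of $\pi_\alpha^{-1}(\Sigma)$ are non-conical.
\end{itemize}
At limit ordinals take inverse limits and unions. Lemma~\ref{lem:limit} shows that the requirements persist.

By the continuum hypothesis, each $Q_\beta$ has $\aleph_1$ points. So we can arrange that every pair $(\beta,q)$ with $q\in Q_\beta$ is considered at some step $\alpha\ge\beta$. Suppose that at this step $q$ has a unique preimage $x\in Q_\alpha$, and that $x$ is non-conical and does not lie over $\Sigma$. In all other cases we change nothing.

Let $X$ be the $d_u$-closure of $Gx$ in $Q_\alpha$. By Lemma~\ref{lem:yang}, $(X,d_u)$ is complete, and each non-empty open subset of it contains two points of $Gx$. The point $\pi_\alpha(x)$ is non-conical by Lemma~\ref{lem:limit}(2), so it has trivial stabilizer. Hence $\pi_\alpha$ is injective on $Gx$, and its fibers in $X$ are closed and nowhere dense. By Baire's theorem there is $p\in X$ with
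$$
\pi_\alpha(p)\notin Z_\alpha\cup\Sigma\cup G\pi_\alpha(x).
$$
Let $Q_{\alpha+1}$ be given by Proposition~\ref{prop:step} for $x$, $p$ and $\pi_\alpha^{-1}(\Sigma)$, and put $Z_{\alpha+1}=Z_\alpha\cup G\pi_\alpha(p)$. Then (i) and (ii) continue to hold.

Let $M=\varprojlim Q_\alpha$. By (i), (ii) and Lemma~\ref{lem:limit}, each point of $\Sigma$ has a unique preimage in $M$, and this preimage is non-conical. Let $u\in M$ be any other point. Choose $\beta$ with $u_0\in Z_\beta$ if there is one, and let $\beta=0$ otherwise. By (i), $u_\beta$ has a unique preimage in every later $Q_\alpha$. If $(\beta,u_\beta)$ is considered at step $\alpha$, then $u_{\alpha+1}$ is conical. Hence $u$ is conical. \qed

\begin{corollary}\label{cor:fg}
Assume the continuum hypothesis. There is a finitely generated group with two minimal non-elementary convergence actions on compacta, as follows. In the first, every point is conical, but the action is not $2$-cocompact. The second is geometrically infinite, but has only countably many non-conical points.
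\end{corollary}

\begin{proof}
By \cite{Rip82}, some torsion-free hyperbolic group has a finitely generated subgroup $G$ which is not finitely presentable. The action of $G$ on its limit set $Q$ is minimal, non-elementary and purely hyperbolic. A group with a convergence action on a perfect compact metrizable space in which every point is conical is hyperbolic \cite{Bow98}. So $G$ has no such action, and $Q$ contains a non-conical point $\xi$.

Theorem~\ref{thm:CH} with $\Sigma=G\xi$ gives the second action, and with $\Sigma=\varnothing$ it gives the first. If the first were $2$-cocompact, its space would be metrizable by \cite[Main Theorem]{Ger09}, since $G$ is countable. We have just seen that this is impossible.
\end{proof}

\end{document}
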